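\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[centertableaux]{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\Q{\mathcal{Q}}
\def\inv{\mathsf{inv}}
\def\quinv{\mathsf{quinv}}
\def\maj{\mathsf{maj}}
\def\des{\mathsf{des}}
\def\mix{\mathsf{mix}}

\title[From inversions to queue inversions]{From inversions to queue inversions,\\ one pair of columns at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The modified Macdonald polynomial $\tilde H_\mu(X;q,t)$ is the generating function of the fillings of $\mu$ with respect to either of the pairs of statistics $(\inv,\maj)$ and $(\quinv,\maj)$. Jin and Lin proved a conjecture of Ayyer, Mandelshtam and Martin that the two pairs remain equidistributed when the content of every row is prescribed. They also proved that for rectangular shapes the joint distribution of $(\inv,\quinv,\maj)$ is symmetric in $\inv$ and $\quinv$.

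We give a short, self-contained bijective proof of both results. A single two-column involution is applied once to each pair of columns, in lexicographic order. One identity for the sum of $\inv$ and $\quinv$ on two columns yields both the invariance of the major index and the symmetry for rectangles.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{modified Macdonald polynomials} $\tilde H_\mu(X;q,t)$ of Garsia and Haiman \cite{GH93} are symmetric functions indexed by partitions $\mu$, obtained from Macdonald's polynomials \cite{Mac95} by a normalization and a plethystic substitution. They have two expansions as sums over fillings $\sigma$ of the Young diagram of $\mu$ by positive integers:
\begin{align}\label{E:two}
\tilde H_\mu(X;q,t)=\sum_{\sigma}x^\sigma t^{\maj(\sigma)}q^{\inv(\sigma)}
=\sum_{\sigma}x^\sigma t^{\maj(\sigma)}q^{\quinv(\sigma)}.
\end{align}
Here $x^\sigma=\prod_{z\in\mu}x_{\sigma(z)}$, and the statistics are recalled in Section \ref{S:prelim}. The first expansion is due to Haglund, Haiman and Loehr \cite{HHL05}. The second was conjectured by Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW} and proved by Ayyer, Mandelshtam and Martin \cite{AMM}.

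The \emph{row-equivalency class} $[\sigma]$ consists of the fillings obtained from $\sigma$ by permuting entries within rows. Ayyer, Mandelshtam and Martin conjectured that the two sums in \eqref{E:two} agree class by class \cite[Conjecture 10.3]{AMM}. Jin and Lin proved this, together with a stronger statement for rectangles.

\begin{theorem}[Jin and Lin \cite{JL}]\label{T:main}
For every partition $\mu$ and every filling $\sigma$ of $\mu$,
\begin{align}\label{E:T1}
\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\inv(\tau)}=\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\quinv(\tau)}.
\end{align}
When the diagram of $\mu$ is a rectangle, we have moreover
\begin{align}\label{E:T2}
\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\inv(\tau)}u^{\quinv(\tau)}
=\sum_{\tau\in[\sigma]}t^{\maj(\tau)}u^{\inv(\tau)}q^{\quinv(\tau)}.
\end{align}
\end{theorem}

The proof in \cite{JL}, which is the only earlier proof of the full theorem that we know, composes two bijections. The first is defined by induction on the rows and carries auxiliary zeros across the diagram by a four-case rule. The second corrects the resulting error on each maximal rectangle. Both depend on a classification of $2\times2$ blocks by the relative order of their entries.

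We prove Theorem \ref{T:main} by a different route. Each of $\inv$ and $\quinv$ is a sum over pairs of columns, and we convert the summands one at a time by an involution that acts on two columns, not necessarily adjacent or of the same height. The resulting bijection gives \eqref{E:T1} and \eqref{E:T2} at once. No error term arises, no orderings of entries have to be listed, and nothing is used beyond the definitions.

\begin{remark}\label{R:credit}
The two-column rule itself is not new. Flipping a run of rows in two columns goes back to Loehr and Niese \cite{LN}, and was adapted to $\quinv$ in \cite{AMM}. The segments of Section \ref{S:flip} are the components of \cite{JL} and the blocks of Dantas e Moura and Mandelshtam \cite{DM}. For adjacent columns of unequal heights, our involution followed by an exchange of the two columns is the $(\inv,\maj)$-preserving map of \cite[Section 4]{DM}, a simplified form of the column exchange rule of Kim, Lee and Oh \cite[Proposition 4.3]{KLO}. In \cite{DM} the invariance of $\maj$ is left to a case analysis. What we add is the identity of Lemma \ref{L:sum}, which replaces that analysis and also gives \eqref{E:T2}, and the interpolation of Theorem \ref{T:step}, which turns the rule into a proof of \eqref{E:T1}.

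The interpolation is modelled on reversing the order of the columns by adjacent exchanges. Diagrams with permuted columns appear in \cite{HHL08}, and Bhattacharya \cite{Bh} used such a reversal to equate the extreme coefficients in $t$ of the two sums in \eqref{E:two}. Other bijections for those extreme cases were found by Bhattacharya, Ratheesh and Viswanath \cite{BRV,Ra}.
\end{remark}

Section \ref{S:prelim} recalls the statistics, and Section \ref{S:flip} defines the operators. Section \ref{S:road} presents the bijection and the two theorems on which it rests. The proofs occupy Sections \ref{S:inv} and \ref{S:proof}.

\section{Preliminaries and notations}\label{S:prelim}
Let the diagram of $\mu$ have $n$ columns, of heights $h_1\ge\cdots\ge h_n$ from left to right. For a filling $\sigma$, we write $\sigma(r,k)$ for the entry in row $r$, counted from the bottom, and column $k$. We set $\sigma(0,k)=\infty$ and $\sigma(h_k+1,k)=0$. The symbol $\chi(A)$ is $1$ or $0$ according as the statement $A$ holds or fails. The number of \emph{descents} in column $k$ and the \emph{major index} are
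\begin{align*}
\des_k(\sigma)&=\sum_{r=1}^{h_k-1}\chi(\sigma(r+1,k)>\sigma(r,k)),\\
\maj(\sigma)&=\sum_{k=1}^n\sum_{r=1}^{h_k-1}(h_k-r)\,\chi(\sigma(r+1,k)>\sigma(r,k)).
\end{align*}

Put $\Q(a,b,c)=1$ when $a<b<c$, $b<c<a$, $c<a<b$ or $a=b\ne c$, and put $\Q(a,b,c)=0$ in all other cases. We work with the standard equivalent form (see \cite{HHL05,HHL08})
\begin{align}\label{E:Q}
\Q(a,b,c)=\chi(a>c)+\chi(c>b)-\chi(a>b).
\end{align}
Indeed, both sides equal $\chi(b<c<a)$ if $a>b$, and both equal $\chi(c<a)+\chi(c>b)$ if $a\le b$.

Whenever a pair of columns $i<j$ is under discussion, we abbreviate
\[
m=h_j,\qquad a_r=\sigma(r,i),\qquad b_r=\sigma(r,j),
\]
and for $1\le r\le m$ we put
\[
I_r=\Q(a_r,a_{r-1},b_r),\qquad K_r=\Q(a_{r+1},a_r,b_r).
\]
The numbers of \emph{inversion triples} and \emph{queue inversion triples} on these two columns are $\inv_{ij}=I_1+\cdots+I_m$ and $\quinv_{ij}=K_1+\cdots+K_m$, and
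\[
\inv=\sum_{i<j}\inv_{ij},\qquad \quinv=\sum_{i<j}\quinv_{ij}.
\]
By \eqref{E:Q} and $a_0=\infty$,
\begin{align}
\label{E:inv}\inv_{ij}&=\sum_{r=1}^m\chi(a_r>b_r)+\sum_{r=1}^{m-1}\bigl(\chi(b_{r+1}>a_r)-\chi(a_{r+1}>a_r)\bigr),\\
\label{E:quinv}\quinv_{ij}&=\sum_{r=1}^m\chi(b_r>a_r)+\sum_{r=1}^{m}\bigl(\chi(a_{r+1}>b_r)-\chi(a_{r+1}>a_r)\bigr).
\end{align}

\section{Segments and flip operators}\label{S:flip}
Fix $i<j$. To \emph{flip} row $r$, where $1\le r\le m$, is to exchange the entries $a_r$ and $b_r$. For $1\le r<m$, let
\begin{align*}
D_r=\chi(a_{r+1}>a_r)+\chi(b_{r+1}>b_r),\qquad
E_r=\chi(a_{r+1}>b_r)+\chi(b_{r+1}>a_r).
\end{align*}
Flipping either one of the rows $r$ and $r+1$ exchanges $D_r$ and $E_r$. We call these two rows \emph{linked} if $D_r\ne E_r$. The rows $1,\ldots,m$ split into maximal runs in which any two consecutive rows are linked. We call these runs \emph{segments}; a segment may be a single row.

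\begin{definition}[Flip operator $\psi_{ij}$]\label{D:psi}
A segment with lowest row $p$ and highest row $s$ is \emph{unbalanced} if $I_p\ne K_s$. The filling $\psi_{ij}(\sigma)$ is obtained from $\sigma$ by flipping all rows of all unbalanced segments.
\end{definition}

Entries move only within their rows, so $\psi_{ij}(\sigma)\in[\sigma]$.

\begin{example}\label{Ex:1}
Take $(i,j)=(1,2)$ and the filling $\sigma$ below, so that $m=3$. We have $(D_1,E_1)=(0,1)$ and $(D_2,E_2)=(2,2)$, so the segments are $\{1,2\}$ and $\{3\}$. Since $(I_1,I_2,I_3)=(0,1,0)$ and $(K_1,K_2,K_3)=(1,1,0)$, only $\{1,2\}$ is unbalanced.
\[
\sigma=\ytableaushort{5,452,135,243}\qquad\qquad
\psi_{12}(\sigma)=\ytableaushort{5,452,315,423}
\]
In $\psi_{12}(\sigma)$ we have $(I_1,I_2,I_3)=(1,1,0)$ and $(K_1,K_2,K_3)=(1,0,0)$. Thus $I_1$ and $K_2$ have been exchanged, and the other four numbers are as before.
\end{example}

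\section{Roadmap for the proof of Theorem \ref{T:main}}\label{S:road}
Let $N=\binom n2$, and let $e_1,\ldots,e_N$ be the pairs of columns in lexicographic order:
\[
(1,2),(1,3),\ldots,(1,n),(2,3),\ldots,(n-1,n).
\]
Our bijection is
\begin{align}\label{E:phi}
\varphi=\psi_{e_N}\circ\cdots\circ\psi_{e_2}\circ\psi_{e_1}.
\end{align}
To follow its effect, we use the mixed statistics
\[
\mix_\ell=\quinv_{e_1}+\cdots+\quinv_{e_\ell}+\inv_{e_{\ell+1}}+\cdots+\inv_{e_N}\qquad(0\le\ell\le N),
\]
which run from $\mix_0=\inv$ to $\mix_N=\quinv$. Each factor of $\varphi$ advances this sequence by one step.

\begin{theorem}\label{T:step}
For $1\le \ell\le N$ and every filling $\sigma$, we have $\mix_\ell(\psi_{e_\ell}(\sigma))=\mix_{\ell-1}(\sigma)$.
\end{theorem}

Theorems \ref{T:main} and \ref{T:step} are derived in Section \ref{S:proof} from the following statement about two columns, which we prove first.

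\begin{theorem}\label{T:psi}
For all $i<j$, the map $\psi_{ij}$ is an involution. It exchanges the statistics $\inv_{ij}$ and $\quinv_{ij}$, and it preserves $D_1,\ldots,D_{m-1}$, $\des_i$ and $\maj$.
\end{theorem}

\section{Involution on two columns}\label{S:inv}
\subsection{Flips and statistics}
We keep $i<j$ fixed and begin with the effect of a single flip.

\begin{lemma}\label{L:local}
Let $1\le r<m$ in \textup{(1)} and \textup{(2)}, and let $1\le r\le m$ in \textup{(3)}.
\begin{enumerate}
\item If rows $r$ and $r+1$ are not linked, then flipping row $r+1$ preserves $K_r$, and flipping row $r$ preserves $I_{r+1}$.
\item If rows $r$ and $r+1$ are linked, then $K_r=I_{r+1}=\chi(E_r>D_r)$.
\item If row $r$ lies in an unbalanced segment, then flipping it replaces $I_r$ by $1-I_r$ and $K_r$ by $1-K_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E:Q},
\[
\Q(b_{r+1},a_r,b_r)-K_r\;=\;D_r-E_r\;=\;\Q(a_{r+1},b_r,b_{r+1})-I_{r+1}.
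\]
If $D_r=E_r$, this is (1). If $D_r\ne E_r$, it gives (2), because $\Q$ takes only the values $0$ and $1$. Again by \eqref{E:Q},
\[
I_r+\Q(b_r,a_{r-1},a_r)\;=\;\chi(a_r\ne b_r)\;=\;K_r+\Q(a_{r+1},b_r,a_r).
\]
A row with $a_r=b_r$ thus has $I_r=K_r=0$, and it is linked to no other row, since flipping it changes nothing. Hence $a_r\ne b_r$ throughout an unbalanced segment, and (3) follows.
\end{proof}

For two statistics $f$ and $g$, we write $f\equiv g$ if $f-g$ is unchanged by the flip of any one of the rows $1,\ldots,m$ in any filling. In that case $\psi_{ij}$ preserves $f$ if and only if it preserves $g$. In such a congruence we may discard every term that involves none of $a_1,b_1,\ldots,a_m,b_m$, and more generally every expression that is symmetric in each of the pairs $(a_r,b_r)$, $1\le r\le m$. For instance,
\begin{align}\label{E:basic}
D_r+E_r\equiv0\qquad\text{and}\qquad\des_i\equiv\sum_{r=1}^m\chi(a_{r+1}>a_r).
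\end{align}
(If $h_i=m$, then $a_{m+1}=0$ and the last term of the sum vanishes.)

\begin{lemma}\label{L:sum}
We have $\inv_{ij}+\quinv_{ij}+2\,\des_i+D_1+\cdots+D_{m-1}\equiv0$.
\end{lemma}
\begin{proof}
Adding \eqref{E:inv} and \eqref{E:quinv} gives
\begin{equation}\label{E:sum}
\begin{split}
\inv_{ij}+\quinv_{ij}={}&\sum_{r=1}^m\chi(a_r\ne b_r)+\chi(a_{m+1}>a_m)+\chi(a_{m+1}>b_m)\\
&+\sum_{r=1}^{m-1}E_r-2\sum_{r=1}^m\chi(a_{r+1}>a_r).
\end{split}
\end{equation}
The first line of the right-hand side is unchanged by flips. Apply \eqref{E:basic} to the second line.
\end{proof}

\subsection{Proof of Theorem \ref{T:psi}}
Suppose that we flip all rows of one unbalanced segment, with lowest row $p$ and highest row $s$. Every $D_r$ and $E_r$ keeps its value. This is clear if both or neither of the rows $r$ and $r+1$ are flipped. If exactly one is flipped, then the two rows are not linked, so $D_r=E_r$. In particular, the division into segments stays the same.

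The number $I_r$ depends only on rows $r-1$ and $r$, and $K_r$ depends only on rows $r$ and $r+1$. Those that involve a flipped row are therefore covered by the three parts of Lemma \ref{L:local}:
\begin{itemize}
\item $K_{p-1}$ (if $p>1$) and $I_{s+1}$ (if $s<m$) are unchanged, by (1);
\item $K_r$ and $I_{r+1}$ are unchanged for $p\le r<s$, by (2);
\item $I_p$ and $K_s$ become $1-I_p=K_s$ and $1-K_s=I_p$, by (3).
\end{itemize}
So the only effect on these numbers is to exchange $I_p$ and $K_s$, and the set of unbalanced segments stays the same. Flipping the unbalanced segments one after another, we conclude that $\psi_{ij}$ is an involution, that it preserves every $D_r$, and that it exchanges $I_p$ and $K_s$ in every segment while fixing all the other $I_r$ and $K_r$. By Lemma \ref{L:local}(2), a segment contributes
\[
I_p+(K_p+\cdots+K_{s-1})\ \text{ to }\inv_{ij}\qquad\text{and}\qquad (K_p+\cdots+K_{s-1})+K_s\ \text{ to }\quinv_{ij}.
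\]
Hence $\psi_{ij}$ exchanges $\inv_{ij}$ and $\quinv_{ij}$. It then preserves their sum, so it preserves $\des_i$ by Lemma \ref{L:sum}. Finally, it preserves $\maj$, because
\begin{align*}
\maj&\equiv\sum_{r=1}^m(h_i-r)\chi(a_{r+1}>a_r)+\sum_{r=1}^{m-1}(m-r)\chi(b_{r+1}>b_r)\\
&\equiv(h_i-m)\,\des_i+\sum_{r=1}^{m-1}(m-r)D_r.
\end{align*}
This proves the theorem.\qed

\section{Proofs of Theorems \ref{T:main} and \ref{T:step}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:step}]
Let $e_\ell=(i,j)$. Then $\mix_{\ell-1}=\inv_{ij}+R$ and $\mix_\ell=\quinv_{ij}+R$, where $R$ is the common contribution of all other pairs of columns. By Theorem \ref{T:psi}, it is enough to show that $\psi_{ij}$ preserves $R$. Pairs containing neither $i$ nor $j$ are unaffected. We group the remaining pairs by their other column $k$, and write $c_r=\sigma(r,k)$.

If $k<i$, then both $(k,i)$ and $(k,j)$ precede $(i,j)$. They contribute
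\[
\quinv_{ki}+\quinv_{kj}\equiv\sum_{r=1}^m\bigl(\Q(c_{r+1},c_r,a_r)+\Q(c_{r+1},c_r,b_r)\bigr)\equiv0.
\]

If $i<k<j$, then $(i,k)$ precedes $(i,j)$ and $(k,j)$ follows it. Since $h_k\ge m$, formulas \eqref{E:inv}, \eqref{E:quinv} and \eqref{E:basic} show that they contribute
\begin{align*}
\quinv_{ik}+\inv_{kj}\equiv{}&\sum_{r=1}^m\bigl(\chi(c_r>a_r)+\chi(c_r>b_r)\bigr)\\
&+\sum_{r=1}^{m-1}\bigl(\chi(a_{r+1}>c_r)+\chi(b_{r+1}>c_r)\bigr)-\des_i\;\equiv\;-\des_i.
\end{align*}

If $k>j$, then both $(i,k)$ and $(j,k)$ follow $(i,j)$. Since $h_k\le m$, formula \eqref{E:inv} shows that they contribute
\begin{align*}
\inv_{ik}+\inv_{jk}={}&\sum_{r=1}^{h_k}\bigl(\chi(a_r>c_r)+\chi(b_r>c_r)\bigr)\\
&+\sum_{r=1}^{h_k-1}\bigl(\chi(c_{r+1}>a_r)+\chi(c_{r+1}>b_r)-D_r\bigr)\;\equiv\;-\sum_{r=1}^{h_k-1}D_r.
\end{align*}

By Theorem \ref{T:psi}, each of these contributions is preserved by $\psi_{ij}$.
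\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:psi}, the map $\varphi$ in \eqref{E:phi} is a bijection of $[\sigma]$ that preserves $\maj$. By Theorem \ref{T:step},
\begin{align}\label{E:goal}
\quinv(\varphi(\tau))=\mix_N(\varphi(\tau))=\mix_0(\tau)=\inv(\tau)
\end{align}
for all $\tau\in[\sigma]$. This proves \eqref{E:T1}.

Now let all columns have the same height $m$. For each pair $i<j$ we then have $a_{m+1}=0$ and $D_1+\cdots+D_{m-1}=\des_i+\des_j$. So $\psi_{ij}$ preserves $\des_j$ as well as $\des_i$, and therefore $\varphi$ preserves every $\des_k$. Summing \eqref{E:sum} over all $i<j$ gives
\[
\inv+\quinv=A+B-\sum_{k=1}^n\bigl(2(n-k)+1\bigr)\des_k.
\]
Here $A$ counts the unordered pairs of boxes that lie in the same row and have different entries, and $B$ counts the pairs of boxes that lie in consecutive rows and have the upper entry strictly larger. (The terms $E_r$ count those pairs of the second kind that do not share a column, and $\sum_k\des_k$ counts the rest.) Both $A$ and $B$ are constant on $[\sigma]$, so $\varphi$ preserves $\inv+\quinv$. Together with \eqref{E:goal}, this gives $\inv(\varphi(\tau))=\quinv(\tau)$, and \eqref{E:T2} follows.
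\end{proof}

\begin{remark}
For $n=2$, Theorem \ref{T:psi} shows that \eqref{E:T2} holds even when the two columns have different heights. For $n=3$ it can fail: a counterexample of shape $(3,3,1)$ is given in \cite{JL}.
\end{remark}

\begin{example}
For the filling $\sigma$ of Example \ref{Ex:1}, the three steps of $\varphi$ are
\[
\ytableaushort{5,452,135,243}
\ \xrightarrow{\ \psi_{12}\ }\
\ytableaushort{5,452,315,423}
\ \xrightarrow{\ \psi_{13}\ }\
\ytableaushort{5,254,513,324}
\ \xrightarrow{\ \psi_{23}\ }\
\ytableaushort{5,245,531,342}
\]
All four fillings have major index $6$. Listing the contributions of the pairs $(1,2)$, $(1,3)$ and $(2,3)$ in this order, we find $\inv(\sigma)=1+2+2=5$ and $\quinv(\varphi(\sigma))=2+1+2=5$.
\end{example}

\end{document}
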